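\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{\bf The average order book with an endogenous price: an exact solution for long-lived orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve a two-sided `zero intelligence' model of the order book in the limit of a small cancellation rate. Limit orders are placed relative to the current best price, and this price is produced by the book itself. No diffusive or mean-field approximation is made. We prove that (i) the average book and the mean spread follow from one linear integral equation, with no free parameter; (ii) the formula of Bouchaud, M\'ezard and Potters is the limit of this solution when orders inside the spread become rare; and (iii) for a power-law order flow their two exponents are exact, but their scaling function is only one end of a one-parameter family.
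\end{abstract}

In an electronic market, the price and the stock of waiting orders determine each other. The best buy order defines the bid $b$ and the best sell order defines the ask $a$. New orders are placed relative to these quotes, and the quotes move when orders arrive or disappear. Even if traders act at random, this feedback makes the book a strongly interacting system. Its simplest statistic, the average number of orders at a distance $\Delta$ behind the best quote, is therefore hard to compute.

Bouchaud, M\'ezard and Potters \cite{BMP} observed that this average book has a hump, and that incoming orders have a density $P(\Delta)\propto(\Delta_1+\Delta)^{-1-\mu}$ with $\mu\approx0.6$. They reproduced the hump by simulating a model with random orders, cancelled at a rate $\Gamma$. To obtain a formula they cut the feedback, and replaced the price by an independent Brownian motion with diffusion constant $D$. Up to normalisation, their result is
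\begin{equation}\label{bmp}
\rho_D(\Delta)=\alpha\,\e^{-\alpha\Delta}\int_0^\Delta \dd u\,P(u)\sinh(\alpha u)
+\alpha\sinh(\alpha\Delta)\int_\Delta^\infty \dd u\,P(u)\,\e^{-\alpha u},
\end{equation}
where $\alpha=\sqrt{2\Gamma/D}$ is not determined by the theory.

Diffusion is also an input of the later theories of latent liquidity \cite{Toth,Donier}. The feedback has been treated in mean-field theory for a uniform order flow \cite{Smith}, and Wakatsuki and Kanazawa \cite{WK} recently recovered the corresponding case of Eq.~(\ref{bmp}) by closing a kinetic hierarchy at the mean-field level. Exact results are available when an ingredient is removed. Muni Toke \cite{Toke} computes the average book of a one-sided market whose bid is held fixed. In the Stigler--Luckock model \cite{Luckock,KY,Swart} the quotes fluctuate within a `competitive window', but orders arrive at absolute prices and are never cancelled. Placement relative to the best price is treated in \cite{Simatos,LRS}, for one side and without cancellations. In the hydrodynamic limit of \cite{Gao} the price reduces to a constant. We know of no exact calculation of the average book with two moving quotes, cancellations, and the placement rule of \cite{BMP}.

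This paper gives such a calculation for $\Gamma\to0$. We establish three things: (a) the average book converges to an explicit shape, Eq.~(\ref{main}) below, and the price does not diffuse over the lifetime of an order; (b) Eq.~(\ref{bmp}) nevertheless becomes exact when orders inside the spread are rare, with $\alpha$ fixed by the order flows, while for smooth $P$ it is never exact away from that limit; (c) in the continuum limit of a power-law flow, the book behaves as $\Delta^{1-\mu}$ near the quote and as $\Delta^{-1-\mu}$ far from it, but its shape is not a function of $\mu$ alone. We first define the model and state (a) precisely, then prove it, and finally deduce (b) and (c).

Prices are real numbers and all orders have unit size. Sell limit orders arrive in $[x,x+\dd x]$ at rate $P(x-a)\,\dd x$ if $x>a$, and at rate $\lambda\,\dd x$ if $b<x<a$, where $\lambda>0$. Buy market orders remove the best sell order at rate $1$, which sets the unit of time. The other side obeys the mirror-image rules. Each order is cancelled at rate $\Gamma\le1$. So that the quotes always exist, the removal of the last order on either side is suppressed. The initial book is any fixed finite one with $b<a$, and $g=a-b$ is the spread. We assume that $P$ is positive, bounded and continuous on $[0,\infty)$, and that
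\begin{equation}\label{hyp}
1<\Lambda\equiv\int_0^\infty \dd u\,P(u)<\infty .
\end{equation}
No moment of $P$ is required, so the empirical power law is covered. Condition (\ref{hyp}) says that orders placed behind the quote outnumber market orders. It fits the simulations of \cite{BMP}, which use three to five limit orders per market order, about half or more of them behind the quote. The flat rate inside the spread is the rule of \cite{Smith}, and is consistent with the observation $P(-1)\sim P(0)\sim P(1)$ of \cite{BMP}.

The solution is built from the renewal function $U$ of the order flow,
\begin{equation}\label{U}
U(x)=1+\int_0^x \dd u\,P(u)\,U(x-u),\qquad x\ge0 .
\end{equation}
It is continuously differentiable, and $U'=P+P*U'>0$. Regard a new order as a child of the current best one, as in \cite{Simatos}. Then $U(x)$ counts, on average, an order and those of its descendants that lie within a distance $x$ behind it. We shall see that there is exactly one length $L>0$ and one continuous function $s\ge0$ on $[0,L]$ such that
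\begin{equation}\label{window}
s(x)+\lambda\int_0^L \dd y\,U(|x-y|)\,s(y)=1,\qquad s(0)=s(L)=0 .
\end{equation}
Define a random variable $Z\in[0,L]$, with density $\varphi$, by
\begin{equation}\label{Z}
{\rm Prob}(Z>z)=\lambda\int_z^L \dd y\,U(y-z)\,s(y).
\end{equation}
The right-hand side equals $1$ at $z=0$, by Eq.~(\ref{window}). We extend $s$ and $\varphi$ by zero, let $Z'$ be an independent copy of $Z$, and set
\begin{equation}\label{main}
\rho(\Delta)=\int_0^\Delta \dd z\,\varphi(z)\int_0^L \dd z'\,\varphi(z')\,P(\Delta-z+z').
\end{equation}

Result (a) is the following theorem. {\it Fix $T>0$ and a continuous function $f$ of compact support, and let $x_i(t)$ be the prices of the sell orders. If $\Gamma\to0$ and $\Gamma t_*\to\infty$, then
\begin{equation}\label{thm}
\frac{\Gamma}{T}\int_{t_*-T/\Gamma}^{t_*}\dd t\;\Gamma\sum_i f\big(x_i(t)-a(t)\big)\;\longrightarrow\;\int_0^\infty \dd\Delta\,f(\Delta)\,\rho(\Delta)
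\end{equation}
in $L^1$. The average of the spread over the same time interval tends in probability to $\bar g=\int_0^L s$. If $t',t''$ are drawn independently and uniformly from this interval, then $a(t')-a(t'')$ tends in law to $Z-Z'$.}

The average book is thus $\rho/\Gamma$. There is no upper limit on $t_*$, so the long-time limit may be taken first. The law of the price increments does not depend on $T$, which rules out diffusion on the time scale $1/\Gamma$. The picture that will emerge is of two walls of orders a distance $L$ apart, between which the quotes move rapidly. The variable $Z$ is the distance from the ask to its wall, and $s(x)$ is the fraction of time that the point $x$ spends inside the spread.

The proof has three stages: we solve Eq.~(\ref{window}), reduce the random dynamics to a deterministic evolution, and show that this evolution is at rest. For the first stage we need the integral equation on an arbitrary interval and without boundary conditions. Write $V(x)=U(|x|)$, and consider bounded solutions of
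\begin{equation}\label{box}
s+\lambda V*s=1,\quad s\ge0\quad\hbox{on }[-k,k],\qquad s=0\quad\hbox{elsewhere}.
\end{equation}
They are continuously differentiable on $[-k,k]$. We claim that {\it there is a number $L$ with the following properties. Every solution is even and has $2k\le L$. For $2k=L$ there is exactly one solution, and its edge value $\eta=s(k)$ is zero. For each $L_1<L$, all solutions with $2k\le L_1$ have $\eta\ge c(L_1)>0$.} Similar equations describe steady states of aggregating particles. Our symmetry argument is an infinitesimal form of the continuous Steiner symmetrisation used in \cite{CHVY}, and the eigenvalue problem for $s'$ follows \cite{BDF}.

Cut the graph of $s$ into horizontal layers, namely the components $J=(x_1,x_2)$ of the sets $\{x\in(-k,k):s(x)>h\}$ for $h>0$. Then $s=\sum_J\one_J$, where sums over layers include an integral over $h$. Eq.~(\ref{box}) gives
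\begin{equation}\label{force}
s(x_1)-s(x_2)=\lambda\sum_{J'}I(J,J'),\qquad I(J,J')=\int_J\dd x\int_{J'}\dd y\,V'(x-y).
\end{equation}
The quantity $I$ is antisymmetric and bounded by a constant times $|J||J'|$. It has the strict sign of the centre of $J$ minus the centre of $J'$. Indeed, $x-y$ has a symmetric unimodal distribution about that difference, while $V'$ is odd and is positive on $(0,\infty)$.

Fix $x_0\le0$ and sum Eq.~(\ref{force}) over the layers with centre less than $x_0$. These layers do not reach $k$, so $s(x_2)=h\le s(x_1)$ and the left-hand side is non-negative. On the right, the terms with both layers in this family cancel, and all other terms are negative. Either the family or its complement must therefore have measure zero. Together with the mirror argument for $x_0\ge0$, this shows that almost all layers have the same centre. Since
\[
-s'(x)=\lambda\sum_J\big[V(x-x_1)-V(x-x_2)\big],
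\]
$s$ decreases strictly away from that centre. It is thus positive on the whole of $(-k,k)$, so the centre is $0$ and $s$ is even.

On $(0,k)$, the positive function $\sigma=-s'$ now satisfies
\begin{equation}\label{sigma}
\begin{split}
\sigma(x)&=\lambda\int_0^k\dd y\,K(x,y)\,\sigma(y)+\lambda\eta K(x,k),\\
K(x,y)&=U(x+y)-U(|x-y|).
\end{split}
\end{equation}
The kernel $K$ is continuous, symmetric, and positive for $x,y>0$. By the Perron--Jentzsch theorem, its norm $\kappa(k)$ on $L^2(0,k)$ is a simple eigenvalue, with an eigenfunction $\psi$ that is positive on $(0,k]$. The function $\kappa$ is continuous and vanishes at $k=0$. It is strictly increasing, because an eigenfunction extended by zero is not positive and so cannot be the maximiser on a longer interval. It is unbounded, because $K\ge U(k)-U(k/2)$ on $[k/2,k]^2$ and $U$ grows exponentially when $\Lambda>1$. We define $L$ by
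\begin{equation}\label{L}
\lambda\,\kappa(L/2)=1 .
\end{equation}
Integrating Eq.~(\ref{sigma}) against $\psi$ gives $(1-\lambda\kappa)\int\psi\sigma=\lambda\eta\kappa\,\psi(k)$. Hence $2k\le L$, with equality exactly when $\eta=0$. In that case $\sigma$ is a multiple of $\psi$. Conversely, $s(x)\propto\int_{|x|}^{L/2}\psi$ makes $s+\lambda V*s$ a positive constant, and just one multiple makes it equal to $1$. If $2k\le L_1<L$, then $\lambda\kappa(k)\le\lambda\kappa(L_1/2)<1$, so Eq.~(\ref{sigma}) bounds $\|\sigma\|_2$, and therefore $\max s$, by a constant times $\eta$. Eq.~(\ref{box}) then bounds $\eta$ from below. This proves the claim, and with it the existence and uniqueness for Eq.~(\ref{window}).

The second stage is probabilistic. Its difficulty is that nothing ties the price to a given region, and that gaps in the book can be very large when $P$ has a heavy tail. From now on $t$ is measured from $t_*$ in units of $1/\Gamma$, while rates are still quoted in the original unit. Let $A_t=\Gamma\sum_i\delta_{x_i}$ be the rescaled sell book and $B_t$ the rescaled buy book. We need three estimates on $[-T,0]$, for any fixed $T$. `With high probability' means with a probability that tends to $1$.

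(i) {\it The depth is bounded.} Call a sell order exceptional if it was placed more than one price unit below the ask, and ordinary otherwise. Two exceptional orders present at the same time are more than one unit apart. Ordinary orders arrive at rate at most $\Lambda+\lambda$. Their number, less one, is therefore dominated by an infinite-server queue with this arrival rate and service rate $\Gamma$. Apart from the initial orders, that queue has a Poisson law of mean at most $(\Lambda+\lambda)/\Gamma$. Put $C_0=\Lambda+\lambda+1$. With high probability, there are at most $C_0/\Gamma-1$ ordinary orders throughout $[-T,0]$, and then
\begin{equation}\label{depth}
\sup_x A_t([x,x+1])\le C_0 .
\end{equation}
At each time the left-hand side also has a uniformly bounded second moment. The same holds for $B_t$.

(ii) {\it The spread is rarely large.} Best quotes are removed at a total rate of at most $4$. Orders fall inside the spread at rate $2\lambda g$, and replace $g$ by a uniform variable on $(0,g)$. The drift of the bounded function $g/(1+g)$ is thus at most
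\[
4-2\lambda\int_0^g\dd y\left[\frac1{1+y}-\frac1{1+g}\right]\le4+2\lambda-2\lambda\log(1+g).
\]
The expected time average of $\log(1+g)$ is consequently at most $1+2/\lambda+o(1)$.

(iii) {\it With high probability, throughout $[-T,0]$, each side holds at least two orders and both quotes stay in an interval of length $\Gamma^{-2}$.} Choose an integer $R$ and $\delta>0$ such that $\Phi\equiv\int_0^RP>1+\delta$. Call an order close if it was placed behind its quote at a distance of at most $R$. Starting at time $-T-1$, we run a sequence of trials. A trial begins as soon as $g\le1$; the wait is dominated by an exponential time of rate $2\lambda$. We then mark the best order on each side, and all close orders that arrive later.

On each side, the number $n$ of marked orders increases at rate $\Phi$ and decreases at rate at most $1+\Gamma n$. The two numbers can thus be coupled above two independent walks started at $1$, with upward rate $\Phi$, downward rate $1+\delta$, and a ceiling at $\lfloor\delta/\Gamma\rfloor$. The trial fails when either walk hits $0$, and we then erase the marks and start again. Without the ceiling, such a walk tends to infinity, and avoids $0$ with positive probability. The probability of any descent from the ceiling to level $1$ within our time horizon is exponentially small in $1/\Gamma$. The number of failed trials, their durations in the original unit, and the time for the last pair of walks to leave level $1$ for good are therefore tight.

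With high probability, then, one trial begins before $-T$ and keeps at least two marked orders on each side during $[-T,0]$. In that trial the ask never exceeds the highest price of a marked sell order, and each close arrival raises this price by at most $R$. The bid is bounded below in the same way. There are $O(1/\Gamma)$ close arrivals, and (iii) follows.

These estimates make the noise negligible wherever the price goes. For a fixed continuous $f$ of compact support and an integer $j$, consider $\int f(x-j)A_t(\dd x)$. Consider also $X_t(j)$, defined as $\Gamma$ times the number of close sell orders at prices up to $j$. Stop these processes if the bound in (i) on the number of ordinary orders fails. Their martingale parts on $[-T,0]$ then have jumps $O(\Gamma)$ and predictable quadratic variation $O(\Gamma)$. By Bernstein's inequality for martingales, the probability that one of them exceeds a given positive level is exponentially small in $1/\Gamma$, conditionally on the state at time $-T$. By a union bound they tend to zero, uniformly in $t$ and in all $j$ with $|j-a_{-T}|\le2\Gamma^{-2}$. By (iii), this includes the integers near the final ask $a_0$. The buy side is identical.

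We can now show that the quotes spend almost all their time at a bounded distance from $a_0$. The drift of $X_t(j)$ in rescaled time is at least
\[
\Phi\,\one\{a_t\le j-R\}-\one\{a_t\le j\}-X_t(j).
\]
Let $j_0$ be the largest integer below $a_0$, and let $\theta(j)=\int_{-T}^0\dd t\,\e^t\,\one\{a_t\le j\}\le1$. For $j\le j_0$ we have $X_0(j)=0$, and hence $\Phi\,\theta(j-R)\le\theta(j)+o(1)$. For every fixed $n$ this gives
\begin{equation}\label{tight}
\theta(j_0-nR)\le\Phi^{-n}+o(1).
\end{equation}
So the ask is rarely far below $j_0$. In the same way the bid is rarely far above $b_0<j_0+1$, and by (ii) the two quotes are rarely far apart. Take $j_0$ as the origin of prices. The occupation measures $\dd t\,\delta_{(a_t,b_t)}$ on $[-T,0]\times\mathbb R^2$ are then tight.

The books are tight as well, since with high probability $\int f\,\dd A_t$ is a bounded, uniformly Lipschitz function of $t$ plus a vanishing error. As usual in stochastic averaging \cite{Kurtz}, we extract a subsequence that converges for all $T$, and use Skorokhod's representation to make the convergence almost sure. The books converge vaguely, locally uniformly in time, to continuous limits that we still call $A_t,B_t$, $t\le0$. The occupation measures converge to $\dd t\,\pi_t(\dd a,\dd b)$, where $\pi_t$ is a probability measure on $\{b\le a\}$. Let $\pi_t^a$ be the law of $a$ under $\pi_t$, and $s_t(x)=\pi_t(b<x<a)$. By (iii), the rule protecting the last order is inactive. The drift of $\int f\,\dd A_t$ is thus a bounded continuous function of $(a,b)$ minus $\int f\,\dd A_t$, and the limit satisfies
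\begin{equation}\label{fluid}
\partial_tA_t=P*\pi^a_t+\lambda s_t-\pi^a_t-A_t ,
\end{equation}
as an identity between measures after integration in time. The mirror equation holds for $B_t$. Open intervals of unit length have mass at most $C_0$.

Define the walls $r_t=\inf{\rm supp}\,A_t$ and $l_t=\sup{\rm supp}\,B_t$. The identity $\int\dd t\int A_t(\dd x)f(x)\min\{1,(a_t-x)_+\}=0$ and its mirror image pass to the limit. For almost every $t$, therefore,
\begin{equation}\label{order}
l_t\le b\le a\le r_t\qquad\pi_t\hbox{-almost surely}.
\end{equation}

In the third stage we determine all solutions of Eqs.~(\ref{fluid}) and (\ref{order}) on $t\le0$ with bounded depth. Since $\Lambda>1$, testing Eq.~(\ref{fluid}) against functions that increase to $1$ shows that $A_t$ and $B_t$ never vanish. By continuity of the books, $r_t$ is upper semicontinuous and $l_t$ is lower semicontinuous. On a compact time interval we thus have $r_t\le M$ and $l_t\ge-M$ for some $M$. Eq.~(\ref{order}) and semicontinuity then show that the width $\ell_t=r_t-l_t$ is non-negative for all $t$, so both walls lie in $[-M,M]$.

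We may therefore introduce the workload
\[
w_t(x)=\int_{y\le x}U(x-y)\,A_t(\dd y).
\]
(Weighted counts of orders are also the main tool of \cite{Swart}.) By Eq.~(\ref{U}), the first and third terms of Eq.~(\ref{fluid}) almost cancel against this weight, leaving
\begin{equation}\label{work}
\partial_tw_t(x)=\lambda\int_{-\infty}^x\dd y\,U(x-y)\,s_t(y)-\pi_t(a\le x)-w_t(x).
\end{equation}
A locally Lipschitz function has zero derivative almost everywhere on its zero set, and $w_t(x)=0$ for $x<r_t$. Apply this at each rational $x$ and use right-continuity in $x$. For almost every $t$ we obtain
\begin{equation}\label{asklaw}
\pi_t(a\le x)=\lambda\int_{-\infty}^x\dd y\,U(x-y)\,s_t(y),\qquad x<r_t .
\end{equation}
This is the counterpart of Luckock's balance equation \cite{Luckock}. Adding its mirror image gives $1-s_t=\lambda V*s_t$ on $(l_t,r_t)$, and $s_t$ vanishes outside. This is Eq.~(\ref{box}), so $\ell_t\le L$ for almost every $t$.

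Let $\eta_t$ be the edge value of $s_t$, with $\eta_t=1$ if $\ell_t=0$. At $x=r_t$, the first term on the right of Eq.~(\ref{work}) equals $1-\eta_t$. Hence
\[
\partial_tw_t(x)\le-\eta_t+C_1(x-r_t),\qquad r_t\le x\le r_t+1,
\]
where $C_1=\lambda L\max_{[0,L+1]}U'$. Given $L_1<L$, the lower bound on $\eta$ therefore provides $c>0$ and $d\in(0,1)$ such that, for almost every $t$,
\begin{equation}\label{erode}
\partial_tw_t(x)\le-c\qquad\hbox{if }\ \ell_t\le L_1\ \hbox{ and }\ r_t\le x\le r_t+d .
\end{equation}
In words, market orders erode the walls whenever the window is too narrow.

Suppose that $\ell_t\le L_1$ on an interval $(t_0,t_1)$, and let $r_*=\inf_{[t_0,t_1]}r_t$. If $r_*<r_{t_0}$, choose $x$ with $r_*<x<\min(r_{t_0},r_*+d)$. Then $w_{t_0}(x)=0$, and Eq.~(\ref{erode}) applies whenever $w_t(x)>0$. So $w_t(x)$ remains zero, which forces $r_*\ge x$, a contradiction. The same argument works on any subinterval and on the buy side. Thus $r_t$ is non-decreasing and $l_t$ is non-increasing on $[t_0,t_1]$. Next take $x=r_{t_0}+d$, where $w_{t_0}(x)\le C_0U(1)$. By Eq.~(\ref{erode}), the wall reaches $x$ within a time $C_0U(1)/c$. This can be repeated at most $L_1/d$ times, so $t_1-t_0$ is bounded in terms of $L_1$.

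It follows that $\ell_t\ge L$ for all $t$. Suppose instead that $\ell_{t_1}<L$. By upper semicontinuity there is a maximal interval $(t_0,t_1]$ on which $\ell_t<L$, and on each compact subinterval $\ell_t$ stays below some $L_1<L$. The width is therefore non-decreasing on $(t_0,t_1]$, and we may take $L_1=\ell_{t_1}$ on the whole interval. Then $t_0$ is finite and $\ell_{t_0}\le\ell_{t_1}<L$. By semicontinuity again, this contradicts maximality.

For almost every $t$, then, $s_t$ is a translate of the solution of Eq.~(\ref{window}), and by Eq.~(\ref{asklaw}) the distance $r_t-a$ has the law of $Z$. Differentiating Eq.~(\ref{Z}) and using $U'=P+P*U'$ gives, for $z\ge0$,
\begin{equation}\label{phi}
\begin{split}
\varphi(z)&=\lambda s(z)+\lambda\int_z^L\dd y\,U'(y-z)\,s(y)\\
&=\lambda s(z)+\int_0^\infty\dd u\,P(u)\,\varphi(z+u).
\end{split}
\end{equation}
The first three terms on the right of Eq.~(\ref{fluid}) thus cancel below $r_t$. Above $r_t$ they add up to the density $q(x-r_t)$, where
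\[
q(y)=\int_0^L\dd z\,\varphi(z)\,P(y+z)>0 .
\]
Since the depth is bounded, we can integrate from $t=-\infty$:
\[
A_t(\dd x)=\dd x\int_{-\infty}^t\dd\tau\,\e^{\tau-t}\,q(x-r_\tau)\,\one\{x>r_\tau\}.
\]
Hence $r_t$ is non-increasing, and likewise $l_t$ is non-decreasing. Their difference is at least $L$ everywhere and equals $L$ almost everywhere, so both are constant. The sell book is $A_t(\dd x)=q(x-r)\one\{x>r\}\,\dd x$ at all times.

The left-hand side of Eq.~(\ref{thm}) therefore converges to $\int\!\!\int\dd z\,\dd y\,\varphi(z)q(y)f(y+z)$. This equals $\int f\rho$, because Eq.~(\ref{main}) reads $\rho=\varphi*q$. The limit is not random and does not depend on the subsequence. This gives convergence in probability, and the second-moment bound in (i) gives convergence in $L^1$. The statement on price increments follows from the convergence of the occupation measure. Finally, the uniform convergence of the books implies that $g\le L+2$ throughout $[-T,0]$ with high probability, so the average spread tends to $\int(a-b)\,\dd\pi_t=\int s$. The theorem is proved.

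Let us read off the shape of the book. Eq.~(\ref{phi}) gives $q(0)=\varphi(0)$, so $\rho$ vanishes at the quote with slope $\varphi(0)^2$. For $\Delta\ge L$ we have $\rho(\Delta)=\langle P(\Delta+Z'-Z)\rangle$. If $P$ is strictly decreasing, the book therefore has a hump, whose maximum lies in $(0,L]$. For a power-law flow, $\rho(\Delta)/P(\Delta)\to1$ at large $\Delta$.

To compare with Eq.~(\ref{bmp}), it helps to rewrite Eq.~(\ref{Z}). Let $Y$ have the probability density $\lambda U(y)s(y)$. Then
\begin{equation}\label{mix}
{\rm Prob}(Z>z)=\left\langle\frac{U(Y-z)}{U(Y)}\,\one\{Y>z\}\right\rangle .
\end{equation}
Because $\Lambda>1$, there is a unique $\alpha>0$ such that
\begin{equation}\label{alpha}
\int_0^\infty\dd u\,P(u)\,\e^{-\alpha u}=1 ,
\end{equation}
and by the key renewal theorem $\e^{-\alpha x}U(x)$ tends to a positive constant. Now let $\lambda\to0$. Since $s\le1$, we have ${\rm Prob}(Y\le y)\le\lambda\int_0^yU\to0$ for each $y$. By Eq.~(\ref{mix}), $Z$ tends in law to an exponential variable of rate $\alpha$. As $P$ is bounded and continuous, we can pass to the limit in Eq.~(\ref{main}). With $u=\Delta-z+z'$, this gives
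\[
\rho(\Delta)\longrightarrow\frac\alpha2\int_0^\infty\dd u\,P(u)\left[\e^{-\alpha|\Delta-u|}-\e^{-\alpha(\Delta+u)}\right]=\rho_D(\Delta).
\]
The formula of \cite{BMP} is thus exact in this limit, although its diffusive assumption fails. The exponentials come from the distance between the ask and a motionless wall, and $\alpha$ is set by Eq.~(\ref{alpha}), which involves neither $D$ nor $\Gamma$.

For $\lambda>0$ and continuously differentiable $P$, no choice of $\alpha$ or of normalisation makes Eq.~(\ref{bmp}) exact. Indeed $\rho'=q(0)\varphi+\varphi*q'$, and the second term is continuously differentiable. The first has a corner at $L$, because $\varphi'(L-)=\lambda s'(L-)$ is a non-zero multiple of $\psi(L/2)$. So $\rho''$ jumps at $\Delta=L$, whereas
\begin{equation}\label{ode}
\rho_D''=\alpha^2(\rho_D-P)
\end{equation}
is continuous. This completes the proof of (b).

The two shapes differ visibly when the spread is narrow, that is for $\lambda\to\infty$. Then $L\to0$ by Eq.~(\ref{L}). As $k\to0$, $K(kx,ky)/k$ tends uniformly to $2P(0)\min(x,y)$ on the unit square. The kernel $\min(x,y)$ has top eigenvalue $4/\pi^2$ and eigenfunction $\sin(\pi x/2)$, so $s(x)$ becomes proportional to $\sin(\pi x/L)$. Since $U\to1$ on $[0,L]$, Eqs.~(\ref{window})--(\ref{main}) and (\ref{L}) give, for $0\le\xi\le1$,
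\begin{equation}\label{narrow}
L\simeq\frac{\pi}{\sqrt{2\lambda P(0)}},\qquad\bar g\simeq\frac1\lambda,\qquad
\rho(\xi L)\to P(0)\sin^2\frac{\pi\xi}2 .
\end{equation}
This profile starts out convex, while $\rho_D$ starts out concave by Eq.~(\ref{ode}).

It remains to prove (c). Take $P(\Delta)=\epsilon\,(\Delta_1+\Delta)^{-1-\mu}$ with $0<\mu<1$, and write $\lambda=\epsilon\nu$. Measure prices in units of $1/\alpha$, so that Eq.~(\ref{alpha}) with $\alpha=1$ fixes $\epsilon$. The continuum limit of \cite{BMP} is $\Delta_1\to0$. We take it after $\Gamma\to0$, at fixed $\nu$. For $p>1$, the Laplace--Stieltjes transform of $\epsilon U$ is
\[
\left[\int_0^\infty\dd u\,\frac{\e^{-u}-\e^{-pu}}{(\Delta_1+u)^{1+\mu}}\right]^{-1}
\longrightarrow\frac1{\gamma\,(p^\mu-1)},\qquad\gamma=\int_0^\infty\dd u\,\frac{1-\e^{-u}}{u^{1+\mu}} .
\]
By the continuity theorem and monotonicity, $\epsilon U$ converges locally uniformly to
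\[
U_0(x)=\big[E_\mu(x^\mu)-1\big]/\gamma,
\]
where $E_\mu$ is the Mittag-Leffler function.

The kernel $\lambda K$ thus converges locally uniformly to the kernel built from $\nu U_0$. The latter is continuous and positive, so its top eigenvalue is again simple, and increases strictly from $0$ to $\infty$ with $k$. Hence $L$ converges, and so do $s$ and $s'$, uniformly once the interval is rescaled to unit length. We keep the same letters for the limits. They solve Eq.~(\ref{window}) with $\nu U_0$ in place of $\lambda U$. Integration by parts in Eq.~(\ref{phi}) gives $\varphi(z)=-\lambda\int_z^L\dd y\,U(y-z)s'(y)$. So $\varphi$ converges uniformly to the continuous density
\begin{equation}\label{phinu}
\varphi_\nu(z)=\nu\int_z^L\dd y\,U_0'(y-z)\,s(y),\qquad\varphi_\nu(0)>0 .
\end{equation}
Since $\mu<1$, dominated convergence applies in Eq.~(\ref{main}), and $\rho/\epsilon$ tends to
\begin{equation}\label{scaling}
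\rho_\nu(\Delta)=\int_0^\Delta\dd z\int_0^L\dd z'\,\frac{\varphi_\nu(z)\,\varphi_\nu(z')}{(\Delta-z+z')^{1+\mu}} .
\end{equation}
As $y\to0$, the integral $\int\dd z'\,\varphi_\nu(z')(y+z')^{-1-\mu}$ is equivalent to $\varphi_\nu(0)y^{-\mu}/\mu$. Therefore
\[
\rho_\nu(\Delta)\simeq\frac{\varphi_\nu(0)^2}{\mu(1-\mu)}\,\Delta^{1-\mu}\quad(\Delta\to0),\qquad
\rho_\nu(\Delta)\simeq\Delta^{-1-\mu}\quad(\Delta\to\infty).
\]
Both exponents predicted in \cite{BMP} hold for every $\nu$.

The scaling function itself is recovered as $\nu\to0$. The standard asymptotics of $E_\mu$ give $U_0(x)\simeq U_0'(x)\simeq\e^x/(\mu\gamma)$ for large $x$. In Eq.~(\ref{phinu}), the range $y-z\le M$ contributes at most $\nu U_0(M)$. The rest is the average of $U_0'(Y-z)/U_0(Y)$ on the event $Y>z+M$, where $Y$ now has density $\nu U_0s$ and tends to infinity as before. Letting $\nu\to0$ and then $M\to\infty$, we find $\varphi_\nu(z)\to\e^{-z}$ with a uniform bound. Hence $\rho_\nu$ tends to Eq.~(7) of \cite{BMP}.

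For $\nu>0$, however, no rescaling of the axes turns $\rho_\nu$ into that function. For $\Delta>L$, Eq.~(\ref{scaling}) is a convergent series $\sum_{n\ge0}c_n\Delta^{-1-\mu-n}$ with $c_0=1$. Eq.~(\ref{ode}) with a pure power law would impose $\alpha^2c_{n+2}=(n+1+\mu)(n+2+\mu)c_n$, and the series would diverge. The shape therefore depends on $\nu$ as well as on $\mu$, which proves (c).

To summarise, the feedback between the price and the book can be treated exactly when orders are long-lived. The hump is the profile of orders stored behind a wall, seen from a quote that fluctuates in front of it. Eq.~(\ref{main}) expresses it in terms of the order flows alone, and contains the diffusive formula as a limiting case. The result is a limit theorem for zero tick size, unit orders and a flat rate inside the spread. We have not obtained a rate of convergence in $\Gamma$, and we have made no comparison with data. Two natural open problems are the corrections at finite $\Gamma$, and the regime $\Lambda\le1$, where the orders placed behind the quotes no longer suffice to build the walls.

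\end{document}
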